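# Adaptive robust variable selection: a short proof of the oracle property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantile regression with a weighted $L_1$-penalty can identify a sparse linear model without any assumption on the tails of the errors. Fan, Fan and Barut (2014) established this model selection oracle property by empirical process methods. We derive it from the monotonicity of subgradients, applied at finitely many deterministic points. The only concentration theorem used is the bounded differences inequality. The conclusion holds for all minimizers and all admissible weights on a single event, so it also covers the two-step adaptive procedure. The same inequality gives asymptotic normality. Our failure probability is explicit. It corrects the published rate, which two examples show to be false in general.

## 1. Introduction

Many regression problems have far more covariates than observations, together with errors too heavy-tailed for least squares. Penalized quantile regression suits such data because its score is bounded. The score is also discontinuous, and this is the main obstacle in the theory. To show that no noise variable is selected, one must bound the score at an estimate computed from the same data.

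Belloni and Chernozhukov (2011) obtained convergence rates for $L_1$-penalized quantile regression. Wang, Wu and Li (2012) showed, for bounded designs, that the oracle estimator is a local minimizer under nonconvex penalties. Fan, Fan and Barut (2014), hereafter FFB, proved the model selection oracle property for the weighted robust Lasso (WR-Lasso) and its two-step version, the adaptive robust Lasso (AR-Lasso). They locate the oracle estimator by symmetrization, contraction and Massart's inequality. They then bound the score through an entropy calculation for a class of indicator functions and a chaining bound. Both steps are revisited for estimated weights.

Later work treats related problems. Fan, Xue and Zou (2014) bounded the score at the unpenalized oracle estimator, handling the interpolated observations separately. Zheng, Peng and He (2015) used a modified chaining argument to obtain uniformity in the quantile level. Tan, Wang and Zhou (2022) removed the discontinuity by smoothing the loss, which changes the estimator. Jacobson, Ham and Sherwood (2026) proved a strong oracle property over a range of quantiles, for random designs and a penalty level of larger order than $\sqrt{s(\log p)/n}$. The theorem of FFB allows the order $\sqrt{(\log p)/n}$.

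In this paper, both steps follow from one inequality, namely that subgradients of a convex function are monotone. Testing it on a coarse net of a sphere locates the oracle estimator. Testing it on a fine net of a ball, shifted slightly along a noise covariate, bounds the score of that covariate by a maximum of finitely many sums of independent variables. There is no symmetrization, contraction, chaining or bracketing, and zero residuals need no separate treatment. The test points do not depend on the particular weights, so estimated weights need no new probabilistic argument.

The ingredients have a long history. Testing a monotone map at other points goes back to Minty (1962), and Jurečková (1977) used monotonicity to localize $M$-estimators. In fixed dimension, Brown (1985), Ritov (1987), Pollard (1991) and Niemiro (1992) passed from pointwise to uniform approximations by monotonicity or convexity. The closest relative of our shifted net is the bracketing of indicators on a grid [Bickel (1975), Welsh (1989), Wang, Wu and Li (2012)]. As in FFB and Wainwright (2009), we solve the problem on the true support and then check optimality off it. Our contribution is the quantitative use of monotonicity in both steps.

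Section 2 defines the estimators. Section 3 recalls the published theorem and shows why its probability bound needs correction. Section 4 states the oracle property and asymptotic normality, and Section 5 applies them to AR-Lasso. The proofs are in Section 6. The proof of the main result, Theorem 2, consists of Sections 6.1 and 6.2 and Lemma 1.

## 2. Adaptive robust Lasso

Let $y=X\beta^*+\varepsilon$, where $X$ is a fixed $n\times p$ matrix whose columns $\tilde x_1,\dots,\tilde x_p$ have Euclidean norm $\sqrt n$. The errors are independent, with $P(\varepsilon_i\le0)=\tau$ for a fixed $\tau\in(0,1)$. The support of $\beta^*$ is $\{1,\dots,s\}$. We split $X=(S,Q)$ and $\beta=(\beta_1,\beta_2)$ after the first $s$ coordinates. We write $S_i^T$ for the $i$th row of $S$, $\|\cdot\|$ for the Euclidean norm and $\circ$ for the componentwise product. Put $\kappa=\max_{ij}|x_{ij}|$, so that $\kappa\ge1$. Quantities not called constants may depend on $n$.

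Take $\lambda>0$ and nonnegative weights $d\in\mathbf R^p$, and let $d_0\in\mathbf R^s$ collect the first $s$ weights. WR-Lasso minimizes
$$
L_n(\beta)=\sum_{i=1}^n\rho_\tau\big(y_i-(X\beta)_i\big)+n\lambda\sum_{j=1}^pd_j|\beta_j|,\qquad \rho_\tau(u)=u(\tau-1\{u\le0\}).
$$
An *oracle regularized estimator* (ORE) is any minimizer $\hat\beta^o=(\hat\beta_1^o,0)$ of $L_n$ subject to $\beta_2=0$. One exists whenever $S$ has full column rank.

AR-Lasso uses the random weights $\hat d_j=p'_\lambda(|\hat\beta_j^{\rm ini}|)$. Here $\hat\beta^{\rm ini}$ is an initial estimate, $p_\lambda$ is a folded-concave penalty and $p'_\lambda(0)$ means $p'_\lambda(0+)$.

Two deterministic numbers $D\ge0$ and $b>0$ will describe the weights. For fixed weights, take
$$
D=\|d_0\|,\qquad b=\min_{j>s}d_j. \tag{2.1}
$$
With a sufficiently large constant $C_1$, the target rate is
$$
\gamma=C_1\big(\sqrt{s(\log n)/n}+\lambda D\big).
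$$

## 3. Limits on the probability of recovery

Theorem 2 of FFB assumes Conditions 1–3 below, with (2.1) and $b$ bounded away from zero, and
$$
\gamma s^{3/2}\kappa^2(\log n)^2=o(n\lambda^2),\qquad \lambda D\kappa\max\{\sqrt s,D\}\to0. \tag{3.1}
$$
It also assumes $\log p=o(n^\alpha)$ for some $\alpha<1$, and $\lambda>2\sqrt{(1+c)(\log p)/n}$ for some constant $c>0$. It asserts that, with probability $1-O(n^{-cs})$, the ORE is a global minimizer of $L_n$ and lies within $\gamma$ of $\beta^*$.

The rate $O(n^{-cs})$ cannot hold in this generality. Let $n=pk$ and divide the rows into $p$ blocks of size $k$. Let $\tilde x_j$ equal $\sqrt p$ on block $j$ and zero elsewhere. Take standard Cauchy errors, $\tau=1/2$, $d_0=0$, and $d_j=b$ for $j>s$, with $b$ constant.

**Proposition 1.** *In both cases below, Conditions 1–3 and (3.1) hold as $p\to\infty$.*

*(a) Let $k=p^3$, $s=\lceil\log n\rceil$ and $\lambda=K\sqrt{(\log p)/n}$ for a constant $K>0$. The probability that no minimizer of $L_n$ has $\beta_2=0$ is at least $p^{-2K^2b^2+o(1)}$. It tends to one if $2K^2b^2<1$.*

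*(b) Let $k=2\lceil\log\log p\rceil+1$, $s=1$ and $\lambda=n^{-1/8}$. With probability at least $n^{-o(1)}$, every minimizer of $L_n$ has $\|\beta_1-\beta_1^*\|>\gamma$.*

In neither case is the failure probability $O(n^{-cs})$ for any $c>0$. A correct bound must therefore reflect both the penalty level and the size of the design entries. Part (a) also shows that the constant in the lower bound on $\lambda$ must depend on $b$.

## 4. Model selection oracle property

The conditions are those of FFB. Let $F_i$ be the distribution function of $\varepsilon_i$.

**Condition 1.** For positive constants $c_1,c_2,f_-,f_+$, each $F_i$ has a density $f_i$ on $[-c_1,c_1]$ with values in $[f_-,f_+]$. On this interval, $|F_i(u)-F_i(0)-uf_i(0)|\le c_2u^2$.

Put $H=\operatorname{diag}\{f_1(0),\dots,f_n(0)\}$.

**Condition 2.** The spectrum of $n^{-1}S^THS$ lies in $[c_0,1/c_0]$ for a constant $c_0>0$, and $s\kappa=o(\sqrt n)$.

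### 4.1. Oracle regularized estimator

**Theorem 1.** *Under Conditions 1 and 2, there are constants $C_0\ge1$ and $c>0$ with the following property. Let*
$$
C_0\sqrt{s/n}\le R\le c_1/\max_i\|S_i\|.
$$
*Then, with probability at least $1-e^{-cnR^2}$, for every $d$ with $C_0\lambda\|d_0\|\le R$, every ORE satisfies $\|\hat\beta_1^o-\beta_1^*\|\le R$.*

On this event the signs of $\beta_1^*$ are recovered whenever $\min_{j\le s}|\beta_j^*|>R$.

### 4.2. WR-Lasso

The next condition limits the correlation between signal and noise covariates.

**Condition 3.** $\|n^{-1}Q^THSv\|_\infty\le\lambda b\|v\|/(2\gamma)$ for all $v\in\mathbf R^s$.

**Theorem 2.** *Assume Conditions 1–3 and (3.1), with $C_1\ge4C_0$ and $b\ge c_3$ for a constant $c_3>0$. There is a constant $c>0$ such that, for large $n$, the following holds outside an event of probability at most*
$$
\pi_n=\exp\Big(-cs\min\Big\{\log n,\frac{n}{s^2\kappa^2}\Big\}\Big)+2p\exp\Big(-\frac{n\lambda^2b^2}{4}\Big). \tag{4.1}
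$$
*For every weight vector with*
$$
\|d_0\|\le D,\qquad\min_{j>s}d_j\ge b/2, \tag{4.2}
$$
*the global minimizers of $L_n$ are exactly the OREs, and each global minimizer $\hat\beta$ satisfies*

1. $\hat\beta_2=0$;
2. $\|\hat\beta_1-\beta_1^*\|\le\gamma$.

With the choice (2.1), this is Theorem 2 of FFB with its probability bound corrected. The first term of $\pi_n$ tends to zero by Condition 2. The second is at most $2p^{-c'}$ if
$$
\lambda b>2\sqrt{(1+c')(\log p)/n}\quad\text{for a constant }c'>0. \tag{4.3}
$$
The published condition on $\lambda$ implies (4.3) when $b\ge1$. For general $b\ge c_3$, it does so once its constant is large enough in terms of $c_3$. Hence $\pi_n\to0$ as $n,p\to\infty$, throughout the range of the published growth conditions.

Under (4.3), we recover the published rate $O(n^{-cs})$, for some $c>0$, whenever
$$
s\log n=O(n\lambda^2)\qquad\text{and}\qquad s^2\kappa^2\log n=O(n).
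$$
Each example in Proposition 1 violates just one of these two requirements, so neither can be omitted.

### 4.3. Asymptotic normality

Put $h=\max_i\|S_i\|/\sqrt n$. We allow the weights to be random.

**Theorem 3.** *Assume the hypotheses of Theorem 2 and $\pi_n\to0$. Let $\hat d$ satisfy (4.2) with probability tending to one, and let $\sqrt n\lambda\|\hat d_0-d_0\|\to0$ in probability for a deterministic $d_0$. Suppose that*
$$
\lambda\|d_0\|=O(\sqrt{s/n}),\qquad hs^{3/2}\log(2s)\to0,\qquad\sqrt{n/s}\,\min_{j\le s}|\beta_j^*|\to\infty. \tag{4.4}
$$
*Let $\hat\beta$ minimize $L_n$ with weights $\hat d$, and put $\tilde d_0=d_0\circ\operatorname{sgn}(\beta_1^*)$. Then, for any deterministic nonzero $w\in\mathbf R^s$,*
$$
\frac{w^T\{S^THS(\hat\beta_1-\beta_1^*)+n\lambda\tilde d_0\}}{\|Sw\|}\xrightarrow{\ \mathscr D\ }N\big(0,\tau(1-\tau)\big). \tag{4.5}
$$

The normalization in Theorem 3 of FFB corresponds to $w=V(Z^TZ)^{-1/2}\mathbf c$, where $V=(S^THS)^{-1/2}$, $Z=SV$ and $\|\mathbf c\|=1$. That theorem requires $h=o(s^{-7/2}/\log s)$ and two bounded derivatives of $f_i$. Its centering has $n\lambda/2$ where (4.5) has $n\lambda$. For the loss $\rho_\tau$, the optimality condition (6.2) gives $n\lambda$. The difference is immaterial when $\sqrt n\lambda\|d_0\|\to0$.

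## 5. Properties of the adaptive robust Lasso

Since Theorem 2 is uniform in the weights, it suffices to check that $\hat d$ satisfies (4.2). Put $d_j^*=p'_\lambda(|\beta_j^*|)$ and $e_n=C_2\sqrt{s(\log p)/n}$, with $C_2$ constant. The following conditions are again from FFB.

**Condition 4.** $P(\|\hat\beta^{\rm ini}-\beta^*\|\le e_n)\to1$.

**Condition 5.** The function $p'_\lambda$ is nonincreasing and $c_5$-Lipschitz for a constant $c_5$, and $p'_\lambda(e_n)>p'_\lambda(0+)/2$.

**Condition 6.** With $\beta_{\min}=\min_{j\le s}|\beta_j^*|$, we have $\beta_{\min}>2e_n$ and $\sup_{t>\beta_{\min}/2}|p''_\lambda(t)|=o\big(1/(s\lambda\sqrt{n\log p})\big)$.

**Theorem 4.** *Take $b=p'_\lambda(0+)\ge c_3$, $D=\|d_0^*\|+c_5e_n$ and $C_1\ge4C_0$. Assume Conditions 1–5, (4.3), the first part of (3.1), and its second part with $\|d_0^*\|$ in place of $D$. Assume also that $p\to\infty$, $\log p=o(n)$ and $\lambda s\kappa\sqrt{(\log p)/n}\to0$. Then, with probability tending to one, every AR-Lasso estimate satisfies $\hat\beta_2=0$ and $\|\hat\beta_1-\beta_1^*\|\le\gamma$.*

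*If Condition 6 and (4.4) also hold with $d_0=d_0^*$, then so does (4.5).*

These statements correspond to Theorems 4 and 5 of FFB, whose rate $a_n$ is our $\gamma$.

For the SCAD penalty [Fan and Li (2001)] with parameter $a_0$ and $p'_\lambda(0+)=1$, no Lipschitz bound is needed. Suppose $\lambda\ge e_n$ and $\beta_{\min}\ge(a_0+1)\lambda$. On the event in Condition 4, $\hat d_0=0$ and $\hat d_j=1$ for $j>s$. Theorems 2 and 3 can then be used directly, with $D=0$ and $b=1$.

## 6. Proofs

We use two textbook facts.

- **Nets.** By comparing volumes, any subset of a ball of radius $R$ in $\mathbf R^s$ contains a $\delta$-net of itself with at most $(1+2R/\delta)^s$ points.
- **Bounded differences** [McDiarmid (1989)]. Let $T$ be a function of independent variables that changes by at most $l_i$ when the $i$th variable is changed. Then $P(T>ET+t)\le\exp(-2t^2/\sum_il_i^2)$ for $t>0$.

By Conditions 1 and 2, we can fix constants $0<m\le1\le M$ with the following properties. First, $f_+\le M$ and $\|Sv\|^2\le Mn\|v\|^2$ for all $v$. Second, $n^{-1}S^TWS$ has spectrum in $[m,M]$ for every diagonal $W$ with entries in $[f_-,f_+]$. Third, for all real $u$,
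$$
|F_i(u)-\tau|\le M|u|,\qquad|F_i(u)-\tau-f_i(0)u|\le Mu^2. \tag{6.1}
$$
For $|u|>c_1$, these bounds hold for large $M$ because $|F_i-\tau|\le1$. The letter $C$ denotes constants that may change from line to line.

The convex function $\ell(a)=\sum_i\rho_\tau(\varepsilon_i-a_i)$ on $\mathbf R^n$ has the subgradient
$$
g(a)=\big(1\{\varepsilon_i\le a_i\}-\tau\big)_{i\le n},
$$
and $Eg(0)=0$. Given any weights and any ORE, write $\Delta=\hat\beta_1^o-\beta_1^*$. The optimality condition for the ORE provides a vector $\hat g\in[-\tau,1-\tau]^n$ with
$$
\hat g\in\partial\ell(S\Delta),\qquad-S^T\hat g\in n\lambda\,\partial\|d_0\circ\cdot\,\|_1(\hat\beta_1^o). \tag{6.2}
$$
In particular, $\|S^T\hat g\|\le n\lambda\|d_0\|$. Adding the subgradient inequalities at $a$ and at $S\Delta$ gives our basic inequality:
$$
\{g(a)-\hat g\}^T(a-S\Delta)\ge0\qquad\text{for all }a\in\mathbf R^n. \tag{6.3}
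$$

### 6.1. Proof of Theorem 1

Put $\eta=m/(4M)$ and $r=\eta R$. Let $\mathcal N$ be an $\eta$-net of the unit sphere of $\mathbf R^s$ with at most $(3/\eta)^s$ points. We test (6.3) at $a=rSv$ for $v\in\mathcal N$.

Since $|a_i|\le c_1$, we have $Eg(a)=Wa$ for a diagonal $W$ with entries in $[f_-,f_+]$. Thus
$$
(nr)^{-1}S^Tg(rSv)=A_vv+\zeta_v,
$$
where $A_v$ is symmetric with spectrum in $[m,M]$ and $E\zeta_v=0$. For a unit vector $w$, the variable $w^T\zeta_v$ has bounded differences with $\sum_il_i^2\le M/(nr^2)$. Hence $w^T\zeta_v\le m/16$ for all $v,w\in\mathcal N$, except with probability at most
$$
(3/\eta)^{2s}\exp\{-m^2nr^2/(128M)\}\le e^{-cnR^2}.
$$
The last step holds for large $C_0$, because $nR^2\ge C_0^2s$. Off this exceptional event, $\|\zeta_v\|\le m/16+\eta\|\zeta_v\|$, so $\|\zeta_v\|\le m/8$ for all $v\in\mathcal N$.

Now take an ORE with $C_0\lambda\|d_0\|\le R$ and $\Delta\ne0$. For large $C_0$, we have $\|S^T\hat g\|/(nr)\le1/(C_0\eta)\le m/8$. Choose $v\in\mathcal N$ within $\eta$ of $u=\Delta/\|\Delta\|$, and put $q=(nr)^{-1}S^T\{g(rSv)-\hat g\}$. Then
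$$
\|q-A_vu\|\le M\eta+m/8+m/8=m/2.
$$
It follows that $q^Tu\ge m/2$ and $\|q\|\le2M$. By (6.3),
$$
\tfrac m2\|\Delta\|\le q^T\Delta\le r\,q^Tv\le2Mr,
$$
that is, $\|\Delta\|\le R$. ∎

### 6.2. Proof of Theorem 2

Apply Theorem 1 with $R=\min\{\gamma/4,\ c_1/(\sqrt s\kappa)\}$, noting that $\|S_i\|\le\sqrt s\kappa$. For large $n$ we have $R\ge C_0\max\{\sqrt{s/n},\lambda D\}$, since $C_1\ge4C_0$, $s\kappa=o(\sqrt n)$ and $\lambda D\sqrt s\kappa\to0$. So, outside an event whose probability is at most the first term of (4.1), every ORE with $\|d_0\|\le D$ has $\|\Delta\|\le\gamma/4$. The same two limits give $\gamma\to0$.

Next we bound the score. For $x\in\mathbf R^n$, $v\in\mathbf R^s$ and $t>0$, inequality (6.3) at the shifted point $a=Sv+tx$ gives
$$
x^T\hat g\le x^Tg(a)+t^{-1}\|v-\Delta\|\,\|S^T\{g(a)-\hat g\}\|. \tag{6.4}
$$
Let $\mathcal V$ be an $n^{-2}$-net of the ball $\{\|v\|\le\gamma/4\}$, with $\log|\mathcal V|\le Cs\log n$. For each $x=\pm\tilde x_j$ with $j>s$, define
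$$
\mathcal A_x=\{Sv+x/n:v\in\mathcal V\},\qquad T_x=\max_{a\in\mathcal A_x}x^T\{g(a)-Ha\}.
$$
In (6.4), take $t=1/n$ and the point $v\in\mathcal V$ nearest to $\Delta$. The entries of $g(a)-\hat g$ lie in $[-1,1]$, so the last term is at most $n\cdot n^{-2}\cdot\sqrt M\,n\le M$. Condition 3 gives $x^THa\le n\lambda b/8+M$. Therefore
$$
x^T\hat g\le T_x+n\lambda b/8+2M. \tag{6.5}
$$

The set $\mathcal A_x$ is deterministic, and its elements have norm at most $C\sqrt n\gamma$. Since $Eg(0)=0$, Lemma 1 in Section 6.6 gives, uniformly in $x$,
$$
ET_x\le C\big(\sqrt{\kappa n\gamma s\log n}+\kappa s\log n+\kappa n\gamma^2\big)=o(n\lambda).
$$
To check the last step, note that $\kappa\ge1$ and $s\log n\le n\gamma$. So each of the first two terms is at most $\kappa\sqrt{n\gamma s\log n}$, which is $o(n\lambda)$ by (3.1). In particular, $n\lambda\to\infty$. The third term is at most $2C_1^2(\kappa s\log n+n\lambda^2D^2\kappa)$, which is also $o(n\lambda)$ by (3.1).

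Changing $\varepsilon_i$ changes $T_x$ by at most $|x_i|$, and $\sum_ix_i^2=n$. Hence
$$
P\big(T_x>ET_x+n\lambda b/\sqrt8\big)\le\exp(-n\lambda^2b^2/4).
$$
A union bound over $x$ produces the second term of (4.1). Since $1/8+1/\sqrt8<1/2$ and $b\ge c_3$, (6.5) shows that, off the two exceptional events and for large $n$,
$$
|\tilde x_j^T\hat g|<n\lambda b/2\le n\lambda d_j\qquad(j>s),
$$
for all weights satisfying (4.2) and all their OREs.

Finally, adding the two subgradient inequalities from (6.2) gives, for every $\beta\in\mathbf R^p$,
$$
L_n(\beta)\ge L_n(\hat\beta^o)+\sum_{j>s}\big(n\lambda d_j-|\tilde x_j^T\hat g|\big)|\beta_j|.
$$
All coefficients in the sum are positive. Thus every ORE is a global minimizer, and every global minimizer has $\beta_2=0$ and is an ORE. ∎

### 6.3. Proof of Theorem 3

Scale $w$ so that $x=Sw$ has norm $\sqrt n$. Then $\|w\|\le C$ and $\|x\|_\infty\le Ch\sqrt n$. By (4.4), we can let $K\to\infty$ so slowly that $K^2hs^{3/2}\log(2s)\to0$ and $R=K\sqrt{s/n}<\min_{j\le s}|\beta_j^*|$. Then $R\max_i\|S_i\|=Kh\sqrt s\to0$.

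By Theorems 1 and 2, with probability tending to one, $\hat\beta$ is an ORE with $\|\Delta\|\le R$. It then has the correct signs, and (6.2) gives
$$
x^T\hat g=-n\lambda w^T\tilde d_0+o_P(\sqrt n),\qquad\|S^T\hat g\|=O_P(\sqrt{ns}). \tag{6.6}
$$

Put $t=1/(K\sqrt n)$ and $\delta=R/(K^4s^2)$, so that $\delta/t=K^{-2}s^{-3/2}$. Let $\mathcal A$ consist of the vectors $Sv+tx$, with $v$ in a $\delta$-net of $\{\|v\|\le R\}$ of size at most $(3K^4s^2)^s$. For large $n$, every $a\in\mathcal A$ has $|a_i|\le2R\|S_i\|$. Hence
$$
\max_{a\in\mathcal A}\|S^Tg(a)\|\le\|S^Tg(0)\|+\sum_i\|S_i\|\,1\{|\varepsilon_i|\le2R\|S_i\|\}.
$$
By (6.1) and $\sum_i\|S_i\|^2=ns$, the right side has mean at most $\sqrt{ns}+4MRns\le CKs^{3/2}\sqrt n$.

Take the net point $v$ nearest to $\Delta$, and put $a=Sv+tx$. The last term of (6.4) is then $O_P(\sqrt n/K)$. Also $|x^TH(a-S\Delta)|\le Cn(\delta+t)=O(\sqrt n/K)$. Therefore
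$$
x^T\{\hat g-g(0)-HS\Delta\}\le\max_{a\in\mathcal A\cup\{0\}}x^T\{g(a)-g(0)-Ha\}+o_P(\sqrt n).
$$
The maximum is nonnegative. Its mean is $o(\sqrt n)$ by Lemma 1 with $B=Ch\sqrt n$, $r=CR$ and $\Lambda=CKs\log(2s)$. By Markov's inequality it is $o_P(\sqrt n)$.

The same argument applies to $-x$. Together with (6.6), this yields
$$
w^T\{S^THS\Delta+n\lambda\tilde d_0\}=-x^Tg(0)+o_P(\sqrt n).
$$
The sum $x^Tg(0)/\sqrt n$ has variance $\tau(1-\tau)$. Its terms are independent, centered and bounded by $Ch\to0$. Lindeberg's theorem now gives (4.5). ∎

### 6.4. Proof of Theorem 4

The assumptions give $\lambda\kappa\sqrt s\,e_n\to0$ and $\lambda\kappa e_n^2\to0$, so all of (3.1) holds for $D=\|d_0^*\|+c_5e_n$. On the event in Condition 4, Condition 5 gives $\|\hat d_0\|\le D$ and $\hat d_j\ge p'_\lambda(e_n)>b/2$ for $j>s$. This is (4.2), so Theorem 2 gives the first claim.

Under Condition 6, on the same event, $|\hat\beta_j^{\rm ini}|>\beta_{\min}/2$ for $j\le s$. The mean value theorem gives
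$$
\sqrt n\lambda\|\hat d_0-d_0^*\|\le\sqrt n\lambda e_n\sup_{t>\beta_{\min}/2}|p''_\lambda(t)|=o(s^{-1/2}).
$$
Theorem 3 therefore applies. ∎

### 6.5. Proof of Proposition 1

Here $S^TS=nI$, $Q^THS=0$, $D=0$ and $\kappa=\sqrt p$. In (a), $\kappa=n^{1/8}$ and $\gamma s^{3/2}\kappa^2(\log n)^2\to0$. In (b), $\kappa=\sqrt{n/k}=o(\sqrt n)$ and $\gamma\kappa^2(\log n)^2=o(n^{3/4})$. So the conditions hold. Minimizing $L_n$ splits into $p$ independent one-dimensional problems, one for each block.

(a) Let $N_j\sim\operatorname{Bin}(k,1/2)$ count the negative errors in block $j>s$. Almost surely, zero fails to solve the $j$th problem exactly when $\sqrt p\,|N_j-k/2|>n\lambda b$. This is the event
$$
\frac{|N_j-k/2|}{\sqrt k/2}>z,\qquad z=2Kb\sqrt{\log p}.
$$
The standardized binomial tail is asymptotic to the normal tail when $z\to\infty$ and $z=o(k^{1/6})$ [Feller (1968), Chapter VII]. So each of these $p-s$ independent events has probability $p^{-2K^2b^2+o(1)}$, and both claims follow.

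(b) The error in the first coordinate is the median of the errors in block 1, divided by $\sqrt p$. It exceeds $\gamma$ if all $k$ of these errors exceed $C_1\sqrt{\log n}$. For Cauchy errors, this has probability at least
$$
(C\sqrt{\log n})^{-k}=\exp\{-O((\log\log n)^2)\}=n^{-o(1)}.\qquad∎
$$

### 6.6. A lemma

The following is the usual exponential moment bound for a finite maximum [see Boucheron, Lugosi and Massart (2013), Section 2.5].

**Lemma 1.** *Assume (6.1). Let $x\in\mathbf R^n$ satisfy $\|x\|=\sqrt n$ and $\|x\|_\infty\le B$. Let $\mathcal A\subset\mathbf R^n$ be a fixed set of at most $e^\Lambda$ vectors of norm at most $\sqrt n\,r$, where $\Lambda,r>0$. Then*
$$
E\max_{a\in\mathcal A}x^T\{g(a)-g(0)-Ha\}\le C\big(\sqrt{Bnr\Lambda}+B\Lambda+Bnr^2\big).
$$

*Proof.* Fix $a$ and put $U_i=x_i\{g_i(a)-g_i(0)\}$. These variables are independent and bounded by $B$. By (6.1) and the Cauchy–Schwarz inequality,
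$$
\sum_iEU_i\le x^THa+MBnr^2,\qquad\sum_iEU_i^2\le M\sum_ix_i^2|a_i|\le MBnr.
$$
Since $e^z\le1+z+z^2$ for $|z|\le1$, we have, for $0<\theta\le1/B$,
$$
E\exp\Big\{\theta\Big(\sum_iU_i-x^THa\Big)\Big\}\le\exp\{\theta MBnr^2+\theta^2MBnr\}.
$$
Sum over $a$ and apply Jensen's inequality. The expected maximum is then at most $\Lambda/\theta+\theta MBnr+MBnr^2$. Take $\theta=\min\{1/B,\sqrt{\Lambda/(Bnr)}\}$. ∎
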